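\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dn}{{\downarrow}}

\title[Indiscernible singletons and linear orders]{Indiscernible singletons and linear orders in monadically NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

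\begin{document}

\begin{abstract}
We strengthen two theorems of Braunfeld and Laskowski. First, we show that their characterizations of monadic NIP by indiscernibles need only be checked on sequences of singletons, over parameters. It follows that monadic NIP is decided by the formulas with parameters in three single variables, and three is optimal. Second, we show that every monadically distal structure, of any arity, remains monadically NIP after adding a suitable linear order. In particular, a hereditary class of finite binary structures has a hereditary distal expansion if and only if it has bounded twin-width.
\end{abstract}

\maketitle

\section{Introduction}

A theory is \emph{monadically NIP} if every expansion of each of its models by unary predicates is NIP. The notion goes back to Baldwin and Shelah \cite{BS,Sh}. Building on \cite{Blum,MonNIP}, Braunfeld and Laskowski \cite{BL} showed that it can be recognized from the way one element interacts with an indiscernible sequence of tuples. They also related it to distality, proving that classes of bounded twin-width have distal expansions by a linear order. We sharpen the first result and prove a converse to the second. Each has its own section, and the two sections are almost independent.

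In Section \ref{sec:single}, we show that tuples are not needed in the main theorem of \cite{BL}. Below, ``for singletons'' means that the condition is imposed only on sequences of single elements that are indiscernible over some set of parameters (Definition \ref{def:single}).

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
The following are equivalent for a complete theory $T$.
\begin{enumerate}[(1)]
\item $T$ is monadically NIP.
\item $T$ admits widening for singletons.
\item $T$ is dp$^+$-minimal for singletons.
\item $T$ is dp-minimal for singletons and has endless indiscernible triviality for singletons.
\end{enumerate}
\end{theorem}

The new implication is $(3)\Rightarrow(1)$. It says that any failure of monadic NIP shows up as one element breaking one sequence of elements in two places. The parameters cannot be omitted, or even bounded in number (Example \ref{ex:param}).

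The closest earlier reduction to singletons is due to Kaplan and Simon \cite{KS} and Chernikov \cite{NTP2}, who showed that the dp-rank of a 1-type is witnessed by mutually indiscernible sequences of singletons. That result does not address triviality, and our main task is to derive triviality from (3). For stable theories, Baldwin and Shelah \cite{BS} already work with forking between singletons. Their forking dichotomy was recently extended to monadically NIP theories by Chernikov \cite{Ch} and Laskowski \cite{La}. In \cite{Ch} this dichotomy, which is a statement about tuples, is shown to characterize monadic NIP among NIP theories.

Simon \cite{Si21} proved that NIP and stability are decided by the formulas with parameters in two single variables. Theorem \ref{intro:main} gives the analogue for monadic NIP.

\begin{corollary}[Corollary \ref{cor:three}]
A complete theory with monster model $\C$ is monadically NIP if and only if the structure $(\C;\phi)$ is monadically NIP for every formula $\phi(x,y,z)$ with parameters in three single variables.
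\end{corollary}

Two variables do not suffice (Example \ref{ex:two}). The three-variable coding formulas of \cite{Sh,MonNIP} differ from ours in that they are found only after expanding by unary predicates.

In Section \ref{sec:order}, we consider distality. A monadically NIP structure with a definable linear order is monadically distal. We show that, up to reducts, there are no other examples.

\begin{theorem}[Theorem \ref{thm:order}]
Let $T$ be a monadically distal theory, possibly incomplete. There is a monadically distal theory $T^<$, whose only new symbol is a linear order, such that every model of $T$ expands to a model of $T^<$.
\end{theorem}

Question 1 of \cite{BL} asks whether a distal expansion of a hereditary class can always be replaced by a linear order, and it is noted there that this would give a converse to \cite[Theorem 1.2]{BL}. We obtain both statements for expansions that are themselves hereditary. We do not settle the question for non-hereditary expansions.

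\begin{corollary}[Corollary \ref{cor:class}]
A hereditary class of relational structures has a hereditary distal expansion if and only if it has one by a linear order alone. For finite structures in a finite binary language, this holds if and only if the class has bounded twin-width.
\end{corollary}

The closest earlier result is due to Geniet and Thomass\'e \cite{GT}. They treat tournaments, and more generally binary structures that include an oriented graph of bounded independence number, and order them by search trees. We take the idea of a search tree from them. Their argument concerns binary relations and rests on the theory of ordered matrices \cite{TW4}, whereas a distal expansion may have any arity. We argue with indiscernible arrays instead. Along the way, we find that every monadically distal structure has a largest monadically NIP expansion (Corollary \ref{cor:largest}).

\section{Indiscernible sequences of singletons}\label{sec:single}

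\subsection{Break points}

In this section $T$ is complete with monster model $\C$, and parameter sets are small. For a sequence $\II$ and a set $U$ of indices, $\II_U$ is the corresponding subsequence. We begin with the restrictions to singletons of the notions in \cite{BL}.

\begin{definition}\label{def:single}
In each clause, $A$ ranges over all sets, $\II=(a_i)$ over infinite $A$-indiscernible sequences of singletons, and $b$ over singletons.
\begin{enumerate}[(1)]
\item $T$ is \emph{dp-minimal for singletons} if, whenever $\II$ is indexed by $\Q$, there is $t\in\R\cup\{\pm\infty\}$ such that $\II_{<t}$ and $\II_{>t}$ are mutually indiscernible over $Ab$.
\item $T$ is \emph{dp$^+$-minimal for singletons} if $t$ can be chosen so that, in case $t\in\Q$, they are also mutually indiscernible over $Aba_t$.
\item $T$ \emph{admits widening for singletons} if, after adding at most one term to $\II$, there are $b_i$, one of them equal to $b$, such that $(a_ib_i)$ is $A$-indiscernible.
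\item $T$ has \emph{endless indiscernible triviality for singletons} if, whenever $\II$ has no endpoints and is indiscernible over $Ab$ for each $b$ in a set $B$, it is indiscernible over $AB$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite[Theorem 2.13]{BL}, \cite[Theorem 1.1]{MonNIP}}]\label{fact:BL}\leavevmode
\begin{enumerate}[(1)]
\item If $T$ is monadically NIP, then it has the four properties above, even for sequences of finite tuples. In particular, of two mutually indiscernible sequences, at least one is indiscernible over any given singleton.
\item If $T$ is not monadically NIP, there are a formula $\phi(\bar x,\bar y,z)$, tuples $\bar a_i,\bar b_j$ and singletons $c_{ij}$, for $i,j\in\Q$, such that $\phi(\bar a_i,\bar b_j,c_{kl})$ holds exactly when $(i,j)=(k,l)$.
\end{enumerate}
\end{fact}

The cited results take $A=\emptyset$. The general case of (1) follows by naming constants.

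An array $(\bar d_{ij})$ is \emph{indiscernible} if the type of $(\bar d_{i_1j_1},\dots,\bar d_{i_nj_n})$ depends only on the order types, equalities included, of $(i_1,\dots,i_n)$ and $(j_1,\dots,j_n)$. By the product Ramsey theorem and compactness, the array $(\bar a_i\bar b_jc_{ij})$ in Fact \ref{fact:BL}(2) can be taken indiscernible, even in a given expansion of the language, and indexed by either $\Q^2$ or $\R^2$.

From now on in this section, sequences are indexed by $\R$ or by an open interval of $\R$, unless we say otherwise.

\begin{definition}
Let $\II=(a_i:i\in\R)$ and let $C$ be a set. An open interval $U$ is \emph{free over $C$} if $\II_U$ is indiscernible over $C\II_{\R\setminus U}$. A real number is a \emph{break point of $\II$ over $C$} if it lies in no free interval. The \emph{ends} of $\II$ are the set $E=\{a_i:|i|>2\}$.
\end{definition}

Open subintervals of free intervals are free, and a break point over $C$ remains one over any larger set.

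\begin{lemma}\label{lem:break}
Let $\II=(a_i:i\in\R)$ and let $C$ be a set.
\begin{enumerate}[(1)]
\item An open interval without break points is free. So $\II$ is indiscernible over $C$ if and only if it has no break point over $C$.
\item If $t$ is the only break point, then $\tp(a_{i_1}\dots a_{i_n}/C)$ depends only on the order type of $(i_1,\dots,i_n,t)$, and $\II_U$ is not indiscernible over $C$ for any open interval $U\ni t$.
\item If $t$ is the only break point and $|t|<2$, then $k\mapsto\tp(a_k/CE)$ is not constant on any neighborhood of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be such an interval and let $i_1<\dots<i_n$ lie in $U$. Surround these indices by disjoint free subintervals of $U$. Moving one index at a time shows that $\tp(a_{i_1}\dots a_{i_n}/C\II_{\R\setminus U})$ is a locally constant function of the indices. The increasing $n$-tuples from $U$ form a connected set, so this function is constant.

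(2) By (1), both $(-\infty,t)$ and $(t,\infty)$ are free, which gives the first assertion. Every order type relative to $t$ occurs inside $U$, and $\II$ is not indiscernible over $C$. This gives the second.

(3) Suppose it is constant near $t$. Take an increasing tuple, and move one entry from the left of $t$ onto $t$, and then to the right of $t$. By (2), we can compute the three types with the moving entry near $t$ and all other entries in $E$. So they are equal. Any two increasing $n$-tuples are connected by such moves and by moves that preserve the order type relative to $t$. Hence $\II$ is indiscernible over $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
If $T$ is dp$^+$-minimal for singletons, then the following holds.
\begin{itemize}
\item[$(*)$] For every set $A$ and singleton $b$, each $A$-indiscernible sequence of singletons has at most one break point over $Ab$.
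\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\II$ has two break points over $Ab$. No interval with rational endpoints that contains one of them is free, and each failure is witnessed by finitely many indices. Let $D\subset\R$ be a countable dense set containing all these indices. Since $D\cong\Q$, Definition \ref{def:single}(2) gives some $t$ for $\II_D$. Choose a rational interval $U$ that omits $t$ and contains a break point. Then $\II_{U\cap D}$ is indiscernible over $Ab\II_{D\setminus U}$, contrary to the choice of $D$.
\end{proof}

\begin{lemma}\label{lem:widen}
Let $\II=(a_i)$ be $A$-indiscernible, with $0$ as its only break point over $Ab$. Then there are $b_i$ such that $b_0=b$ and $(a_ib_i)$ is $A$-indiscernible.
\end{lemma}

\begin{proof}
Let $b'_t$ be the image of $b$ under an automorphism over $A$ that sends each $a_i$ to $a_{i+t}$. By Lemma \ref{lem:break}(2), $\tp(b'_ta_{i_1}\dots a_{i_n}/A)$ depends only on the order type of $(i_1,\dots,i_n,t)$. Use Ramsey's theorem and compactness to extract an $A$-indiscernible sequence $(a''_ib''_i)$ from $(a_ib'_i)$. Then $b''_0(a''_i)_{i\in\R}\equiv_A b\II$, and an automorphism over $A$ finishes the proof.
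\end{proof}

\subsection{Inserting a point into a sequence}

Throughout this subsection we assume $(*)$, and $\II=(a_i:i\in\R)$ is an $A$-indiscernible sequence of singletons with ends $E$. The goal is to derive triviality. Under $(*)$ alone we cannot use sequences of pairs, so we must transfer information between different sequences of singletons. To do so, we show that break points can be compared using only the ends of $\II$.

Write $\II[s\mapsto a]$ for the result of replacing $a_s$ by $a$. Call $a$ \emph{insertable over $A$} if $\II_{<-2}{}^\frown(a)^\frown\II_{>2}$ is $A$-indiscernible. Arguments by insertion of this kind are familiar from Simon's work on distality \cite{Si13}.

\begin{lemma}\label{lem:insert}
Let $a$, $y$ and $z$ be singletons.
\begin{enumerate}[(1)]
\item Let $a$ be insertable over $A$. If $s$ is a break point of $\II$ over $Aa$, then $|s|\le2$ and $\II[s\mapsto a]$ is $A$-indiscernible. If there is no such break point, then $\II[s\mapsto a]$ is $A$-indiscernible for every $s$.
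\item Suppose $\II[s\mapsto a]$ is $A$-indiscernible and $s$ is not a break point of $\II$ over $Az$. If $\II$ has a break point over $Az$, or if $s$ is a break point of $\II$ over $Aa$, then $\II[s\mapsto a]\equiv_{Az}\II$.
\item Suppose $\II$ is indiscernible over $Ay$ and $a$ is insertable over $A$. If $s$ is a break point of $\II$ over $Aya$, then it is a break point over $Aa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. If $s$ is a break point over $C$ of neither $\II$ nor $\II[s\mapsto a]$, then $\II[s\mapsto a]\equiv_C\II$. Indeed, in a finite subtuple of either sequence, the term with index $s$ can be replaced by a nearby $a_{s'}$ without changing the type over $C$.

(1) Both $\II_{<-2}$ and $\II_{>2}$ are indiscernible over $Aa$. So by $(*)$ and Lemma \ref{lem:break}(2), a break point lies in $[-2,2]$. In either case of the statement, $\II_{<s}$ and $\II_{>s}$ are mutually indiscernible over $Aa$. We may therefore move the indices below $s$ to the left of $-2$, and those above $s$ to the right of $2$, where insertability applies.

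(2) First suppose $\II$ has a break point $t\ne s$ over $Az$. The sequences $\II$ and $\II[s\mapsto a]$ agree near $t$. So by Lemma \ref{lem:break}(2), $t$ is also a break point of $\II[s\mapsto a]$ over $Az$. By $(*)$, $s$ is not one, and the observation applies.

Now suppose $\II$ is indiscernible over $Az$ and $s$ is a break point of $\II$ over $Aa$. By the observation, it is enough to show that $s$ is not a break point of $\II[s\mapsto a]$ over $Az$. Assume it is. Let $a^*$ be the image of $a$ under an automorphism over $Az$ that sends each $a_i$ to $a_{i+1}$. Then $\II[s+1\mapsto a^*]$ is $A$-indiscernible and has break point $s+1$ over $Az$. Also, $\II$ has break point $s+1$ over $Aa^*$, so the first case gives $\II[s\mapsto a]\equiv_{Aa^*}\II$. Thus the sequence obtained by making both replacements is $A$-indiscernible. It agrees with $\II[s\mapsto a]$ near $s$ and with $\II[s+1\mapsto a^*]$ near $s+1$. By Lemma \ref{lem:break}(2), it has two break points over $Az$, contradicting $(*)$.

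(3) By $(*)$ over $Ay$, the point $s$ is the only break point over $Aya$. So if the conclusion fails, $\II$ has no break point over $Aa$. Pick $r\ne s$. By (1), $\II[r\mapsto a]$ is $A$-indiscernible. This sequence has $a$ as a term, and no $\II_U$ with $s\in U$ is indiscernible over $Aya$. So $s$ is a break point of $\II[r\mapsto a]$ over $Ay$, and by $(*)$, $r$ is not. The observation gives $\II[r\mapsto a]\equiv_{Ay}\II$, which is impossible since $\II$ has no break point over $Ay$.
\end{proof}

Call a pair $u=(y,z)$ \emph{admissible} if $z$ is a singleton, $y$ is a singleton or empty, and $\II$ is indiscernible over $Ay$. By $(*)$ over $Ay$, the sequence $\II$ has at most one break point over $Ayz$. We denote it by $\chi(u)$, and put $\chi(u)=\infty$ if there is none.

The next lemma says that any sequence tied to $\II$ can be used to measure $\chi$.

\begin{lemma}\label{lem:transport}
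Let $e$ be a singleton or empty. Let $x_i$ be singletons such that $(a_ix_i)$ is indiscernible over $Ae$ and $\II$ is not indiscernible over $Aex_0$. Let $V\subseteq(-2,2)$ be an open interval, $f$ an increasing bijection of $V$, and $\sigma\in\Aut(\C/AeE)$ such that $\sigma(x_i)=x_{f(i)}$ for $i\in V$. If $u$ and $\sigma(u)$ are admissible and $\chi(u)=t\in V$, then $\chi(\sigma(u))=f(t)$.
\end{lemma}

\begin{proof}
By indiscernibility of $(a_ix_i)$, each $j$ is the only break point of $\II$ over $Aex_j$. Fix $k\in V$, and put $a=\sigma(a_k)$ and $s=f(k)$. Since $\sigma$ fixes $AeE$, the element $a$ is insertable over $Ae$.

\smallskip
\noindent\emph{Claim.} $s$ is a break point of $\II$ over $Aea$.

\smallskip
\noindent\emph{Proof of Claim.} Otherwise, Lemma \ref{lem:insert}(1) over $Ae$ gives $r\in[-2,2]\setminus\{s\}$ such that $\II[r\mapsto a]$ is $Ae$-indiscernible. For $j\in V\setminus\{r\}$, we have
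\[
a_rx_j\equiv_{AeE}ax_j\equiv_{AeE}a_kx_{f^{-1}(j)}\equiv_{AeE}a_sx_j .
\]
The first step is Lemma \ref{lem:insert}(2) over $Ae$ with $z=x_j$, the second uses $\sigma$, and the third uses indiscernibility. Since $r\ne s$, the type on the left is constant for $j$ near $s$. So $\tp(a_sx_j/AeE)$ is the same for $j<s$, $j=s$ and $j>s$. By indiscernibility, $\tp(a_j/Aex_sE)$ is constant for $j$ near $s$. This contradicts Lemma \ref{lem:break}(3).\hfill$\lozenge$

\smallskip
By parts (3) and (1) of Lemma \ref{lem:insert}, $s$ is a break point of $\II$ over $Aa$ and $\II[s\mapsto a]$ is $A$-indiscernible. Write $\sigma(u)=(y,z)$. By part (2), $\II[s\mapsto a]$ is indiscernible over $Ay$. If $s\ne\chi(\sigma(u))$, then part (2) over $Ay$ gives $\II[s\mapsto a]\equiv_{Ayz}\II$. Thus, for every $k\in V$ with $f(k)\ne\chi(\sigma(u))$,
\[
a_ku\equiv_{AE}\sigma(a_k)\sigma(u)\equiv_{AE}a_{f(k)}\sigma(u).
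\]
If $\chi(\sigma(u))\neq f(t)$, this applies to all $k$ near $t$, and the type on the right is constant for such $k$. Then $\tp(a_k/AuE)$ is constant near $t$, contradicting Lemma \ref{lem:break}(3).
\end{proof}

\begin{proposition}\label{prop:trivial}
If $\II$ is indiscernible over $Ab$ for every $b\in B$, then it is indiscernible over $AB$.
\end{proposition}

\begin{proof}
We may assume $B$ is finite. By induction on $|B|$, absorbing all but two elements of $B$ into $A$, we may assume $B=\{b,b'\}$. Suppose $\II$ is not indiscernible over $Abb'$. After translating the indices, $\chi(b,b')=0$.

Lemma \ref{lem:widen}, applied over $Ab'$ and over $Ab$, gives sequences $(b_i)$ and $(b'_i)$ with $b_0=b$ and $b'_0=b'$, such that $(a_ib_i)$ is indiscernible over $Ab'$ and $(a_ib'_i)$ is indiscernible over $Ab$. Shifting indices shows that $\II$ is indiscernible over each $Ab_i$ and each $Ab'_i$, and that $\chi(b_i,b')=\chi(b,b'_i)=i$.

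We show that $\chi(b_{-1},b'_1)=1$. Put $c=b'_1$, so that $\chi(b_0,c)=1$. The sequence $\JJ=(b_i:|i|<2)$ is indiscernible over $Ab'E$. We will apply Lemma \ref{lem:transport} twice, with $e=b'$, $x_i=b_i$ and $u=(b_0,c)$.

Suppose $1$ is not a break point of $\JJ$ over $Ab'Ec$. Take a free interval $V$ containing $1$ but not $0$, and an increasing bijection $f$ of $V$ with $f(1)\ne1$. Some automorphism fixes $Ab'Ecb_0$ and sends $b_i$ to $b_{f(i)}$ for $i\in V$. It fixes $u$, so Lemma \ref{lem:transport} gives $1=f(1)$, a contradiction.

So by $(*)$, the only break point of $\JJ$ over $Ab'Ec$ is $1$. Hence some automorphism sends $b_0$ to $b_{-1}$, while fixing $Ab'Ec$ and every $b_i$ with $i\in(\frac12,\frac32)$. Lemma \ref{lem:transport}, with $f$ the identity, gives $\chi(b_{-1},b'_1)=1$.

The same argument, with $b$ and $b'$ exchanged and the index order reversed, gives $\chi(b'_1,b_{-1})=-1$. But $\II$ has at most one break point over $Ab_{-1}b'_1$.
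\end{proof}

\subsection{Characterizations of monadic NIP via singletons}

We need one more lemma, which holds in any theory. Its triviality hypothesis will be supplied by Proposition \ref{prop:trivial} here, and by Fact \ref{fact:BL}(1) in Section \ref{sec:order}.

\begin{lemma}\label{lem:sym}
Let $(\bar x_i\bar y_i)$ be an indiscernible sequence indexed by $\Q$ or $\R$. Assume that $(\bar x_i)$ is indiscernible over a set whenever it is indiscernible over each element of that set. If $(\bar x_i)$ is indiscernible over each entry of $\bar y_0$, then $(\bar x_i)$ and $(\bar y_i)$ are mutually indiscernible.
\end{lemma}

\begin{proof}
By shifting, $(\bar x_i)$ is indiscernible over each entry of each $\bar y_j$, and hence over all of them together. Let $F,F'$ be finite sets of indices. We may then move $F$ to the right of $F'$ without changing $\tp(\bar x_F\bar y_{F'})$. So this type depends only on $|F|$ and $|F'|$.
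\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a complete theory $T$.
\begin{enumerate}[(1)]
\item $T$ is monadically NIP.
\item $T$ admits widening for singletons.
\item $T$ is dp$^+$-minimal for singletons.
\item $T$ is dp-minimal for singletons and has endless indiscernible triviality for singletons.
\item $T$ satisfies $(*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ and $(1)\Rightarrow(4)$ are in Fact \ref{fact:BL}(1), and $(3)\Rightarrow(5)$ is Lemma \ref{lem:star}.

$(2)\Rightarrow(3)$ Take for $t$ the position of $b$ in the widened sequence.

$(4)\Rightarrow(3)$ Take $t$ from dp-minimality, and suppose $t\in\Q$. The endless sequence $\II_{<t}$ is indiscernible over $A\II_{>t}b$ and over $A\II_{>t}a_t$, and hence over $A\II_{>t}ba_t$. The same holds with the two sides exchanged.

$(5)\Rightarrow(1)$ Suppose $T$ is not monadically NIP. Take $\phi$ and an indiscernible array $(\bar a_i\bar b_jc_{ij}:i,j\in\R)$ as in Fact \ref{fact:BL}(2). The sequence $(c_{i0})_i$ is indiscernible over $\bar b_0$ but not over $\bar a_0\bar b_0$. By Proposition \ref{prop:trivial}, it is not indiscernible over some entry $a_0$ of $\bar a_0$. Let $a_i$ be the corresponding entry of $\bar a_i$. By Lemma \ref{lem:sym} for $(a_ic_{i0})$, the sequence $(a_i)$ is not indiscernible over $c_{00}$. By Lemma \ref{lem:sym} for $(c_{ii}a_i)$, the diagonal $\II=(c_{ii})$ is not indiscernible over $a_0$.

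Symmetrically, $\II$ is not indiscernible over some entry $b_0$ of $\bar b_0$. Its break point over $b_0$ must be $0$, since $(c_{ii}\bar b_i)$ is indiscernible.

Let $f$ be an increasing bijection of $\R$ that moves $0$ and is the identity outside $V=(-1,1)$. Applying $f$ to the first index of the array is an elementary map, so it extends to an automorphism $\sigma$. This $\sigma$ fixes $b_0$ and the ends of $\II$, and sends $a_i$ to $a_{f(i)}$. Apply Lemma \ref{lem:transport} to $\II$, with $A$ and $e$ empty, $x_i=a_i$ and $u=(\emptyset,b_0)$. We get $0=f(0)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:three}
$T$ is monadically NIP if and only if $(\C;\phi)$ is monadically NIP for every formula $\phi(x,y,z)$ with parameters in three single variables.
\end{corollary}

\begin{proof}
Monadic NIP is preserved by naming constants and taking reducts. Conversely, suppose $T$ is not monadically NIP. Then some $A$-indiscernible sequence of singletons $\II=(a_i)$ has two break points over some $Ab$, say one negative and one positive.

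Since $(-\infty,0)$ is not free, moving one index at a time gives a finite $F\subset\R$, indices $p<p'<0$ with $[p,p']\cap F=\emptyset$, and a formula $\psi(x,z)$ over $A\II_F$ such that $\psi(a_p,b)$ and $\psi(a_{p'},b)$ have different truth values. Likewise we get $F'$, indices $0<q<q'$, and a formula $\theta(y,z)$ over $A\II_{F'}$. After subdividing, we may assume $[p,p']$ contains at most one point of $F'$, and $[q,q']$ at most one point of $F$. Enlarge these to disjoint open intervals $U$ and $V$ that contain no further points of $F\cup F'$.

Replace the parameter of $\psi$ from $\II_V$, if there is one, by $y$. Replace the parameter of $\theta$ from $\II_U$, if there is one, by $x$. We obtain $\phi_1(x,y,z)$ and $\phi_2(x,y,z)$ over $A\II_{\R\setminus(U\cup V)}$. As functions of $(i,j)\in U\times V$, the truth value of $\phi_1(a_i,a_j,b)$ depends on $i$, and that of $\phi_2(a_i,a_j,b)$ depends on $j$. So one of $\phi_1$, $\phi_2$ and $\phi_1\leftrightarrow\phi_2$ depends on both. Call it $\phi$.

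In $(\C;\phi)$, the sequences $\II_U$ and $\II_V$ are mutually indiscernible. If this structure were monadically NIP, then by Fact \ref{fact:BL}(1) one of them would be indiscernible over $b$. By triviality, it would be indiscernible over $b$ together with the other sequence. This contradicts the choice of $\phi$.
\end{proof}

The following examples show that both results are sharp.

\begin{example}[Parameters are needed]\label{ex:param}
Fix $k$, and consider the generic $(k+3)$-partite $(k+3)$-uniform hypergraph, with its parts named. It eliminates quantifiers and has the independence property. If $|A|\le k$, then $A$, a singleton $b$ and an indiscernible sequence of singletons together meet at most $k+2$ parts, and so span no edge. Thus the condition defining dp$^+$-minimality for singletons holds over every such $A$.
\end{example}

\begin{example}[Three variables are needed]\label{ex:two}
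An infinite vector space over $\mathbb F_2$ is not monadically NIP. Each formula $\phi(x,y)$ with parameters is a Boolean combination of formulas $x=h$, $y=h$ and $x+y=h$, with $h$ in some finite subgroup $H$. So $\phi$ is definable with parameters from the translations by $H$. These translations give a disjoint union of copies of one finite structure, which is monadically NIP.
\end{example}

\section{Monadic distality and linear orders}\label{sec:order}

In this section theories may be incomplete, and arrays are indexed by $\Q^2$. A theory is \emph{monadically distal} if every expansion of each of its models by unary predicates has a distal theory. We use this notion through the following characterization.

\begin{fact}[{\cite[Proposition 3.2, Corollary 3.3]{BL}}]\label{fact:distal}
A theory is monadically distal if and only if it is monadically NIP and none of its models contains an infinite totally indiscernible set of singletons.
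\end{fact}

In particular, linear orders are monadically distal, since colored linear orders are NIP \cite[Appendix A]{Guide}.

We first show that in a monadically distal theory every non-constant array has a preferred direction, and that two structures on the same set can be combined if they agree about directions. We then construct a linear order that agrees with a given structure.

\subsection{The direction of an array}

Work in a monadically NIP theory. If $(x_iy_i:i\in\Q)$ is an indiscernible sequence of pairs of singletons, call $(x_i)$ and $(y_i)$ \emph{linked} if they are not mutually indiscernible. By Lemma \ref{lem:sym}, this happens exactly when $(x_i)$ is not indiscernible over $y_0$.

Linking is transitive. Indeed, suppose $(x_iy_iz_i)$ is indiscernible and $(y_i)$ is linked to both $(x_i)$ and $(z_i)$. Then neither of the latter is indiscernible over $y_0$, so they are linked by Fact \ref{fact:BL}(1).

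\begin{definition}
Let $(x_{ij})$ be an indiscernible array of singletons, with rows $(x_{ij})_{j\in\Q}$ and columns $(x_{ij})_{i\in\Q}$. It is \emph{row-dominated} if some (equivalently, any) two distinct columns are linked. It is \emph{column-dominated} if some two distinct rows are linked.
\end{definition}

So an entry of a row-dominated array can locate its own row within any other column. For example, a non-constant array that depends only on $i$ is row-dominated. Both notions are unchanged if either index order is reversed.

If the array is not row-dominated, then by triviality each column is indiscernible over the union of the others. Hence
\begin{equation}\label{eq:blind}
\text{for distinct }j_1,\dots,j_n,\ \ \tp(x_{i_1j_1}\dots x_{i_nj_n})\text{ does not depend on }i_1,\dots,i_n.
\end{equation}
The transposed statement holds if the array is not column-dominated.

\begin{lemma}\label{lem:indep}
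Let $(\bar x_{ij}\bar y_{ij})$ be an indiscernible array in a monadically NIP theory. Suppose each coordinate of $\bar x$ is row-dominated, and each coordinate of $\bar y$ is column-dominated or constant. Then any column of $\bar x$ and any column of $\bar y$ are mutually indiscernible, and likewise for rows. In particular, $\bar x_{00}\bar y_{00}\equiv\bar x_{00}\bar y_{11}$.
\end{lemma}

\begin{proof}
First let $x$ be one coordinate of $\bar x$, and $y$ one non-constant coordinate of $\bar y$. Suppose column $l$ of $x$ is linked to column $l'$ of $y$. Choose $m\notin\{l,l'\}$. By transitivity, $(x_{im})_i$ is not indiscernible over $y_{0l'}$. Neither is $(y_{1j})_j$, as $y$ is column-dominated. By indiscernibility of the array, both statements remain true if we restrict $i$ to $(-1,1)$, and $j$ to an open interval containing $l'$ but not $m$. The restricted sequences are mutually indiscernible, contradicting Fact \ref{fact:BL}(1). The argument for rows is the transpose of this one.

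Now fix a column of $\bar x$ and a column of $\bar y$. By Lemma \ref{lem:sym}, each coordinate sequence of the former is mutually indiscernible with the whole of the latter. A second application of Lemma \ref{lem:sym}, to the column of $\bar y$, shows that the two columns are mutually indiscernible. Rows are treated in the same way. Finally, $\bar x_{00}\bar y_{00}\equiv\bar x_{00}\bar y_{10}\equiv\bar x_{00}\bar y_{11}$.
\end{proof}

\begin{lemma}\label{lem:direction}
In a monadically distal theory, every indiscernible array of singletons is exactly one of constant, row-dominated and column-dominated.
\end{lemma}

\begin{proof}
A constant array is dominated in neither sense. No array is dominated in both senses, by Lemma \ref{lem:indep} with $\bar x=\bar y$. Suppose $(x_{ij})$ is dominated in neither. By \eqref{eq:blind} and its transpose, all $n$-tuples of entries from distinct rows and distinct columns have the same type. So the diagonal is totally indiscernible, and by Fact \ref{fact:distal} it is constant. Then any two entries in distinct rows and columns are equal, and so the array is constant.
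\end{proof}

We call the alternative that holds the \emph{direction} of the array. Note that a column-dominated array has distinct entries in each row, since otherwise it would depend only on $i$. Likewise, a row-dominated array has distinct entries in each column.

\begin{proposition}\label{prop:join}
Let $T^\#$ be an $L^\#$-theory, and let $L_\lambda$ $(\lambda\in\Lambda)$ be sublanguages of $L^\#$ such that every $L_\lambda$-reduct of a model of $T^\#$ has a monadically distal theory. Suppose every $L^\#$-indiscernible array of singletons in a model of $T^\#$ has the same direction in all the $L_\lambda$. Then the reduct of any model of $T^\#$ to $L'=\bigcup_\lambda L_\lambda$ has a monadically distal theory.
\end{proposition}

\begin{proof}
Replacing functions by their graphs, we may assume $L'$ is relational. By Fact \ref{fact:distal}, we need only prove monadic NIP. If it fails, then some model of $T^\#$ contains an array $\bar d_{ij}=\bar a_i\bar b_jc_{ij}$ as in Fact \ref{fact:BL}(2), for an $L'$-formula $\phi$. Add Skolem functions, take the array indiscernible in the resulting language, and let $N$ be its Skolem hull. The group $G=\Aut(\Q,<)^2$ acts on $N$ by automorphisms, through its action on the indices.

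Every finite tuple $\bar w$ from $N$ is given by Skolem terms in $\{\bar d_{ij}:i,j\in F\}$ for some finite $F$, which we call a support. Choose $g_i\in\Aut(\Q,<)$ for $i\in\Q$, with $g_0$ the identity and $g_i(F)<g_k(F)$ for $i<k$. Then $\bar w_{ij}=(g_i,g_j)\bar w$ is an indiscernible array with $\bar w_{00}=\bar w$. Its type does not depend on the $g_i$, nor on $F$, as we see by passing to a union of supports. It is also unchanged when $\bar w$ is moved by $G$. Let $X$ be the set of elements of $N$ whose array is row-dominated. By hypothesis $X$ does not depend on $\lambda$, and it is $G$-invariant.

Let $\gamma\in G$ add $1$ to both indices. Let $\gamma^*$ be the permutation of $N$ that agrees with $\gamma$ on $X$ and is the identity elsewhere. We claim that $\gamma^*$ is an $L'$-automorphism of $N$.

Take tuples $\bar x$ from $X$ and $\bar y$ from $N\setminus X$. Form the array of $(\bar x,\gamma\bar x,\bar y)$, using a support $F$ that contains $F_0\cup(F_0+1)$, where $F_0$ supports $\bar x$. In each $L_\lambda$, Lemma \ref{lem:indep} gives
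\[
\bar x\bar y\equiv\bar x\bar y_{11}\qquad\text{and}\qquad(\gamma\bar x)\bar y\equiv(\gamma\bar x)\bar y_{11}.
\]
Since $F<g_1(F)$, some element of $G$ agrees with $\gamma$ on $F_0$ and fixes $g_1(F)$ pointwise, in both coordinates. So $\bar x\bar y_{11}\equiv(\gamma\bar x)\bar y_{11}$. Thus $\gamma^*$ preserves every relation of every $L_\lambda$, proving the claim.

The array of an entry of $\bar a_0$ depends only on $i$, so that entry lies in $X$ or is fixed by $G$. The array of an entry of $\bar b_0$ depends only on $j$, so that entry is not in $X$. Hence $\gamma^*$ sends $(\bar a_0,\bar b_0,c_{00})$ to $(\bar a_1,\bar b_0,c_{00})$ or to $(\bar a_1,\bar b_0,c_{11})$. The first of these three tuples satisfies $\phi$ and the other two do not, a contradiction.
\end{proof}

\begin{corollary}\label{cor:largest}
Let $M$ be monadically distal. The expansion of $M$ by all relations $R$ such that $(M,R)$ is monadically NIP is itself monadically NIP.
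\end{corollary}

\begin{proof}
Each $(M,R)$ is monadically distal by Fact \ref{fact:distal}. Linked sequences stay linked in an expansion. So by Lemma \ref{lem:direction}, an array that is indiscernible in the full language has the same direction in each $(M,R)$ as in $M$. Now apply Proposition \ref{prop:join}.
\end{proof}

This fails for an infinite pure set, on which two linear orders together need not be monadically NIP.

\subsection{Constructing the order}

Fix a monadically distal $L$-theory $T$. By Fact \ref{fact:distal} and compactness, there is a finite set $\Delta$ of formulas $\delta(x,y_1,\dots,y_n)$ such that no model of $T$ has an infinite subset on which each $\delta\in\Delta$ has constant truth value on tuples of distinct elements. We may assume that $\Delta$ contains $x=y_1$ and is closed under permuting the $n+1$ variables. Write $x\sim_Bx'$ if $\delta(x,\bar b)\leftrightarrow\delta(x',\bar b)$ for all $\delta\in\Delta$ and $\bar b\in B^n$.

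\begin{lemma}\label{lem:witness}
Let $(m_{ij})$ be a column-dominated array in a model of $T$, and let $B$ be its row $0$. Then $m_{1l}\not\sim_Bm_{1l'}$ for some $l,l'$.
\end{lemma}

\begin{proof}
Suppose not. The array is not row-dominated, so \eqref{eq:blind} holds. Let $\bar b=(m_{0j_1},\dots,m_{0j_n})$ with the $j_k$ distinct, and let $l,l'\notin\{j_1,\dots,j_n\}$. For $\delta\in\Delta$,
\[
\delta(m_{0l},\bar b)\leftrightarrow\delta(m_{1l},\bar b)\leftrightarrow\delta(m_{1l'},\bar b)\leftrightarrow\delta(m_{0l'},\bar b).
\]
As $\Delta$ is closed under permuting variables, we can change any entry of a tuple of distinct elements of $B$ in this way. So each $\delta$ is constant on such tuples. Since $B$ is infinite, this contradicts the choice of $\Delta$.
\end{proof}

We build the order from the Erd\H os--Rado tree of $\Delta$-types. Given a linear order $\prec$ on a model, a \emph{test} is a pair $(\bar b,\delta)$ with $\delta\in\Delta$ and $b_1\succeq\dots\succeq b_n$. It is \emph{over} a set $B$ if $\bar b\in B^n$. It \emph{separates} $x$ and $x'$ if $\delta(x,\bar b)$ and $\delta(x',\bar b)$ have different truth values. Every instance of a formula in $\Delta$ becomes a test after sorting its parameters. We order the tests lexicographically by $\bar b$, breaking ties by a fixed order of $\Delta$.

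For a strict partial order $\lhd$, write $B(x)=\{w:w\lhd x\}$ and $\dn x=B(x)\cup\{x\}$.

\begin{lemma}\label{lem:tree}
Every $M\models T$ carries linear orders $\prec$ and $<$, and a strict partial order $\lhd$, with the following properties.
\begin{enumerate}[(i)]
\item $w\lhd x$ implies $w\prec x$, and each $\dn x$ is a $\lhd$-chain.
\item $w\lhd x$ implies $w\sim_{B(w)}x$.
\item For $x\ne y$, there is a least test $d(x,y)$ over $\dn x\cap\dn y$ that separates $x$ and $y$.
\item If $x<y<z$, then $d(x,y)\ne d(y,z)$ and $d(x,z)=\min\{d(x,y),d(y,z)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\prec$ be a well-order. By recursion on $w$, declare $w\lhd x$ if $w\prec x$ and $w\sim_{B(w)}x$. This gives (ii). We check by induction on $w$ that
\begin{equation}\label{eq:tree}
w\lhd x\quad\text{implies}\quad B(w)=\{v\in B(x):v\prec w\}.
\end{equation}
For this we show, by a second induction on $v\prec w$, that $v\lhd w$ if and only if $v\lhd x$. If either relation holds, the two induction hypotheses give $B(v)\subseteq B(w)$. Then $w\sim_{B(v)}x$, so both relations hold. From \eqref{eq:tree} we get that $\lhd$ is transitive and that (i) holds.

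The tests are well-ordered. Define a $\{0,1\}$-valued function $f_x$ on them, where $f_x(\bar b,\delta)=1$ exactly when the test is over $\dn x$ and $\delta(x,\bar b)$ holds.

Let $x\ne y$, and let $w$ be the $\prec$-least element of the symmetric difference of $\dn x$ and $\dn y$, say $w\in\dn x\setminus\dn y$. By \eqref{eq:tree}, $B(w)$ is the set of elements $\prec w$ in $\dn x$, and so also the set of such elements in $\dn y$. We claim that $x\not\sim_{B(w)}y$. If $y\prec w$, then $y\in B(w)$, and the equality formula separates $x$ and $y$. If $w\prec y$, then $w\not\sim_{B(w)}y$ because $w\notin\dn y$, whereas $w\sim_{B(w)}x$.

So some test over $B(w)$ separates $x$ and $y$. Each earlier test has all its parameters $\prec w$, and so is over $\dn x$ if and only if it is over $\dn y$. This proves (iii), and shows that $d(x,y)$ is the first test at which $f_x$ and $f_y$ differ. Put $x<y$ if $f_x$ lexicographically precedes $f_y$. Property (iv) holds in any lexicographic order of $\{0,1\}$-valued functions.
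\end{proof}

\begin{theorem}\label{thm:order}
Let $T$ be a monadically distal $L$-theory. There is a monadically distal $L\cup\{<\}$-theory $T^<$, in whose models $<$ is a linear order, such that every model of $T$ expands to a model of $T^<$.
\end{theorem}

\begin{proof}
The conclusions of Lemma \ref{lem:tree} are first-order in $L^\#=L\cup\{\prec,\lhd,<\}$. Let $T^\#$ be $T$ together with these conclusions, and let $T^<$ be the set of its consequences in $L\cup\{<\}$. Every model of $T$ expands to a model of $T^\#$. Every model of $T^<$ is elementarily equivalent to a reduct of a model of $T^\#$.

By Proposition \ref{prop:join}, it suffices to show that an $L^\#$-indiscernible array $(c_{ij})$ in a model of $T^\#$ has the same direction in $L$ as in $\{<\}$. Suppose not. After transposing, we may assume it is row-dominated in $\{<\}$ and column-dominated in $L$. By the transpose of \eqref{eq:blind} in $\{<\}$, either $c_{ij}<c_{kl}$ whenever $i<k$, or $c_{ij}>c_{kl}$ whenever $i<k$. So (iv) applies to any three entries from three distinct rows, taken in the order of the rows. After reversing the order of the rows if necessary, we may assume $d(c_{00},c_{10})<d(c_{10},c_{20})$.

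\smallskip
\noindent\emph{Claim.} There are tests $e_{ij}$ such that $d(c_{ij},c_{kl})=e_{ij}<e_{kl}$ whenever $i<k$.

\smallskip
\noindent\emph{Proof of Claim.} By (iv) and indiscernibility, $d(c_{ij},c_{kj})$ is the same for all $k>i$. Call it $e_{ij}$. Then $e_{ij}<e_{kj}$ for $i<k$. Given $i<k$ and any $l$, choose $i<k'<k<k''$. By (iv),
\[
d(c_{k'j},c_{kl})\ge d(c_{k'j},c_{k''j})=e_{k'j}>e_{ij}=d(c_{ij},c_{k'j}),
\]
and hence $d(c_{ij},c_{kl})=e_{ij}$. Finally, apply (iv) to $c_{ij},c_{kl},c_{k''l}$. It shows that $e_{ij}\ne e_{kl}$ and $e_{ij}=\min\{e_{ij},e_{kl}\}$.\hfill$\lozenge$

\smallskip
Write $e_{ij}=(\bar b_{ij},\delta)$, where $\delta$ is constant by indiscernibility. The tuple $\bar b_{ij}$ is defined from $c_{ij}$ and $c_{kj}$, for any large $k$, by a fixed formula. So $(c_{ij}\bar b_{ij})$ is an $L^\#$-indiscernible array. The entries of $\bar b_{ij}$ lie in $\dn c_{ij}$, and in $\dn c_{kl}$ for all $k>i$ and all $l$. By (i), the entries of all the $\bar b_{ij}$ together form a $\lhd$-chain, on which $\lhd$ agrees with $\prec$.

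Let $m$ be the first non-constant coordinate of $\bar b$. It exists by the Claim, which also gives $m_{ij}\preceq m_{kl}$ whenever $i<k$. This inequality is strict. For if $m_{ij}=m_{kl}$, then all entries of $m$ in the rows strictly between $i$ and $k$ are equal, and $m$ is constant.

Thus every entry in row $0$ of $m$ is $\lhd$-below every entry in row $1$. Any two entries of row $1$ are equal or $\lhd$-comparable, so by (ii) they are $\sim$-equivalent over row $0$. By Lemma \ref{lem:witness}, $m$ is not column-dominated in $L$. Hence it is row-dominated in $L$.

Form $\bar b'$ from $\bar b_{00}$ by replacing each coordinate that is row-dominated in $L$ by its value at $(-1,0)$. Apply Lemma \ref{lem:indep} in $L$, with $\bar x$ consisting of these coordinates, and $\bar y$ of the remaining coordinates together with $c$. It gives
\[
c_{00}c_{10}\bar b'\equiv c_{00}c_{10}\bar b_{00}\quad\text{in }L.
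\]
So $\delta(x,\bar b')$ separates $c_{00}$ and $c_{10}$. Moreover, its parameters lie in $\dn c_{00}\cap\dn c_{10}$.

The coordinates before $m$ are constant, and so are the same in $\bar b'$ as in $\bar b_{00}$. Every other entry of $\bar b'$ is $\prec m_{00}$. Indeed, a replaced entry is $\preceq m_{-1,0}\prec m_{00}$. An entry after $m$ that was not replaced is $\preceq m_{00}$. It is different from $m_{00}$, since otherwise its array would equal $m$ and be row-dominated. So sorting $\bar b'$ gives a test over $\dn c_{00}\cap\dn c_{10}$ that separates $c_{00}$ and $c_{10}$ and precedes $e_{00}=d(c_{00},c_{10})$. This contradicts (iii).
\end{proof}

\subsection{Hereditary classes}

A class $\CC$ of relational structures is \emph{hereditary} if it is closed under substructures. We write $Th(\CC)$ for the set of sentences true in all its members. An \emph{expansion} of $\CC$ is a class in a larger relational language whose reducts are exactly the members of $\CC$. We call a class distal, monadically distal or monadically NIP if its theory is. We need three known results.

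\begin{fact}\label{fact:class}
Let $\CC$ be a class of relational structures.
\begin{enumerate}[(1)]
\item \cite[Proposition 3.8]{BL} If $\CC$ is hereditary and distal, then it is monadically distal.
\item \cite[Proposition 2.5]{EMonNIP} If $\CC$ is monadically NIP, then so is its closure under substructures.
\item \cite{TW4}, \cite[Lemma 3.12]{BL} If $\CC$ consists of finite structures in a finite binary language, then it has bounded twin-width if and only if it has a monadically NIP expansion by a linear order.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:class}
The following are equivalent for a hereditary class $\CC$ of relational structures.
\begin{enumerate}[(1)]
\item $\CC$ has a hereditary distal expansion.
\item $\CC$ has a monadically NIP expansion by a linear order.
\item $\CC$ has a hereditary distal expansion by a linear order.
\end{enumerate}
If $\CC$ consists of finite structures in a finite binary language, these are also equivalent to $\CC$ having bounded twin-width.
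\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\CC^+$ be a hereditary distal expansion. By Fact \ref{fact:class}(1), $T=Th(\CC^+)$ is monadically distal. Use Theorem \ref{thm:order} to expand each member of $\CC^+$ to a model of $T^<$, and then keep only $<$ and the relations of $\CC$. Every model of the theory of the resulting class is elementarily equivalent to a reduct of a model of $T^<$. So this class is monadically NIP.

$(2)\Rightarrow(3)$ Close the expansion under substructures. The result is still an expansion of $\CC$, since $\CC$ is hereditary. It is monadically NIP by Fact \ref{fact:class}(2). As its members are linearly ordered, it is distal by Fact \ref{fact:distal}.

$(3)\Rightarrow(1)$ is immediate, and the last sentence follows from Fact \ref{fact:class}(3).
\end{proof}

Question 2 of \cite{BL} asks whether a distal expansion $T^+$ of a complete monadically NIP theory $T$ has a distal expansion by a linear order. Theorem \ref{thm:order} gives a positive answer when $T^+$ is itself monadically NIP, since it is then monadically distal by Fact \ref{fact:distal}. Some such hypothesis on $T^+$ is necessary. It is observed in \cite{BL} that infinite $\mathbb F_p$-vector spaces have a distal expansion with no NIP expansion by a linear order, and this expansion is in particular an expansion of the theory of equality.

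Our proof of Corollary \ref{cor:class} uses that $\CC^+$ is hereditary in order to pass from distality to monadic distality. This leaves the following open.

\begin{question}
Let $\CC$ be a hereditary class of finite graphs with a distal expansion that is not assumed to be hereditary. Must $\CC$ have bounded twin-width?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and S. Shelah, \emph{Second-order quantifiers and the complexity of theories}, Notre Dame J. Formal Logic 26 (1985), 229--303.

\bibitem{Blum} A. Blumensath, \emph{Simple monadic theories and indiscernibles}, Math. Log. Q. 57 (2011), 65--86.

\bibitem{TW4} \'E. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomass\'e and S. Toru\'nczyk, \emph{Twin-width IV: ordered graphs and matrices}, J. ACM 71 (2024); arXiv:2102.03117.

\bibitem{MonNIP} S. Braunfeld and M. C. Laskowski, \emph{Characterizations of monadic NIP}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 948--970; corrected version, arXiv:2104.12989.

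\bibitem{EMonNIP} S. Braunfeld and M. C. Laskowski, \emph{Existential characterizations of monadic NIP}, arXiv:2209.05120.

\bibitem{BL} S. Braunfeld and M. C. Laskowski, \emph{Indiscernibles in monadically NIP theories}, arXiv:2409.05223.

\bibitem{NTP2} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{Ch} A. Chernikov, \emph{Forking in monadically NIP theories}, arXiv:2609.25068.

\bibitem{GT} C. Geniet and S. Thomass\'e, \emph{First order logic and twin-width in tournaments and dense oriented graphs}, arXiv:2207.07683.

\bibitem{KS} I. Kaplan and P. Simon, \emph{Witnessing dp-rank}, Notre Dame J. Formal Logic 55 (2014), 419--429.

\bibitem{La} M. C. Laskowski, \emph{Forking and invariant types in monadic NIP theories}, arXiv:2609.25129.

\bibitem{Sh} S. Shelah, \emph{Monadic logic: Hanf numbers}, in Around classification theory of models, Lecture Notes in Math. 1182, Springer, 1986.

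\bibitem{Si13} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013), 294--318.

\bibitem{Guide} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Si21} P. Simon, \emph{A note on stability and NIP in one variable}, arXiv:2103.15799.

\end{thebibliography}

\end{document}
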